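\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title{The unitary Nil groups of virtually cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\bfL}{{\mathbf L}}
\newcommand{\mi}{{\langle-\infty\rangle}}
\newcommand{\tate}{\langle t\rangle}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\unil}{UNil}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\all}{all}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}
\begin{abstract}
We study Cappell's UNil groups for all groups which map onto the infinite dihedral group with finite kernel. They are the kernel and cokernel of a map from Arf invariants to the Witt group of a $2$-adic disc. In the oriented case UNil always vanishes in degree $4j$, and in degree $4j+3$ it is always a sum of infinitely many copies of $\Z/2$ and of $\Z/4$. We also give vanishing and nonvanishing criteria in terms of twisted Frobenius--Schur indicators.
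\end{abstract}
\maketitle

\section{Statement of Results}

An infinite virtually cyclic group maps with finite kernel either onto $\Z$ (type I) or onto the infinite dihedral group $D_\infty$ (type II). The Nil terms of these groups are the part of the Farrell--Jones conjecture which finite subgroups do not see. In $K$-theory the Nil terms of type II reduce to those of type I, by Davis \cite[Theorem 5 and Corollary 6]{D} and Davis--Khan--Ranicki \cite{DKR}. The Nil groups which remain have recently been studied in \cite{CPT} and \cite{N}. In $L$-theory no such reduction is possible. The groups of type I contribute nothing \cite{L}, and the groups of type II contribute Cappell's unitary Nil groups \cite{C}. These are our subject.

Fix an epimorphism $\varphi:V\to D_\infty$ with finite kernel $F$, and a homomorphism $w:V\to\{\pm1\}$. Give $\Z V$ the involution $\bar g=w(g)g^{-1}$. Let $\bfL$ be quadratic $L$-theory with decoration $\mi$, and put
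$$
\unil_n(V,w)=H_n^V(E_{\all},E_{\fin};\bfL).
$$
This is a direct summand of $L_n^\mi(\Z V,w)$, and it has period four in $n$. We write $\unil_n(V)$ when $w=1$, and $G^\infty$ for a countably infinite direct sum of copies of $G$.

The groups $\unil_n(D_\infty)$ were found by Cappell \cite{C2}, Connolly--Ranicki \cite{CR}, Connolly--Davis \cite{CD} and Banagl--Ranicki \cite{BR}. For $n=0,1,2,3$ they are
$$
0,\qquad 0,\qquad (\Z/2)^\infty,\qquad (\Z/2)^\infty\oplus(\Z/4)^\infty .
$$
Khan treated $C_2\times D_\infty$ in \cite{K2}, and gave a reduction theorem for $F\times D_\infty$ when $F$ has a normal abelian Sylow $2$-subgroup \cite{K1}. We know of no earlier calculation for general $V$.

Call $g\in V$ a {\em reflection} if $\varphi(g)$ has order two. The element $g$ itself need not have order two. Choose reflections $a,b$ whose images generate $D_\infty$. Any given reflection can serve as $a$. Put $t=ab$, and let $\alpha$ be conjugation by $t$. Let $S$ be the quotient of $\F_2F$ by its radical. We use the twisted polynomial ring $S_\alpha[t]$ and the twisted Tate algebra
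$$
\Q_2F\tate=\Big\{\sum_{j\ge0}c_jt^j : c_j\in\Q_2F,\ c_j\to0\Big\}.
$$
Both are hereditary noetherian rings, and both carry the antistructure $y\mapsto a\bar ya^{-1}$. For such rings $NL_n$ denotes the kernel of the map on $L_n$ induced by $t\mapsto0$.

\begin{theorem}\label{sequence}
For every $V$, $w$ and $k$ there is an exact sequence
\begin{multline*}
0\to\unil_{2k}(V,w)\to NL_{2k}(S_\alpha[t])\xrightarrow{\ \psi\ }NL_{2k}(\Q_2F\tate)\\
\to\unil_{2k-1}(V,w)\to0 .
\end{multline*}
The source of $\psi$ is killed by $2$ and is generated by Arf forms of rank two. The target is killed by $4$.
\end{theorem}

Arf forms are defined in Section \ref{first}. The map $\psi$ lifts a quadratic form to characteristic zero and inverts $2$. The bound $4$ for the exponent of UNil goes back to Farrell \cite{F}. The theorem lowers it to $2$ in even degrees.

Let $g$ be a reflection and $\chi$ an irreducible complex character of $F$. The twisted Frobenius--Schur indicator (compare \cite{KM}) is
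$$
\nu_g(\chi)=\frac1{|F|}\sum_{h\in Fg}w(h)\chi(h^2)\in\{0,1,-1\}.
$$
It is nonzero exactly when $\chi$ equals the character
$$
\chi^*(f)=w(f)\chi(g^{-1}f^{-1}g).
$$
Call the pair $(\chi,g)$ {\em ramified} if $\chi^*\ne\chi$, but $\chi^*$ is conjugate to $\chi$ under a Galois automorphism which fixes all roots of unity of odd order. There are no ramified pairs if, for example, $F$ has no element of order four, or $F$ is a symmetric group. Up to conjugacy only the two cosets $Fa$ and $Fb$ occur, so the conditions below are finite ones.

\begin{theorem}\label{criteria}
Let $k$ be an integer.
\begin{enumerate}
\item If $\nu_g(\chi)=(-1)^k$ for some pair $(\chi,g)$, then $\unil_{2k-1}(V,w)$ is infinite.
\item If there is no such pair and no ramified pair, then
$$\unil_{2k-1}(V,w)=0\quad\text{and}\quad \unil_{2k}(V,w)\cong(\Z/2)^\infty.$$
\item If some reflection $g$ has $g^2=1$ and $w(g)=-(-1)^k$, then $\unil_{2k}(V,w)\cong(\Z/2)^\infty$.
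\end{enumerate}
\end{theorem}

For example, if $V=D_\infty$ and $w(a)\neq w(b)$, then UNil is infinite in every degree.

In the oriented case two of the four groups do not depend on $V$.

\begin{theorem}\label{oriented}
Let $V$ be any virtually cyclic group of type II.
\begin{enumerate}
\item $\unil_0(V)=0$.
\item $\unil_3(V)\cong(\Z/2)^\infty\oplus(\Z/4)^\infty$.
\item If $\varphi$ does not split, then $\unil_1(V)$ is infinite. If some reflection has order two, then $\unil_2(V)\cong(\Z/2)^\infty$. In particular these two groups never both vanish.
\end{enumerate}
\end{theorem}

The next two corollaries are proved in Section \ref{consequences}.

\begin{corollary}\label{hyperbolic}
Let $\Gamma$ be a word hyperbolic group. The assembly map
$$
H_n^\Gamma(E_{\fin};\bfL)\to L_n^\mi(\Z\Gamma)
$$
is an isomorphism for $n\equiv0\pmod4$. For $n\equiv3\pmod4$ it is an isomorphism if and only if $\Gamma$ has no subgroup of type II, and this holds if and only if its target is finitely generated.
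\end{corollary}

\begin{corollary}\label{manifolds}
Let $X$ be a closed oriented manifold of dimension $4j+2\ge6$. Suppose that $\pi_1X$ is word hyperbolic and has a subgroup of type II. Then there are infinitely many $h$-cobordism classes of homotopy equivalences from closed topological manifolds to $X$.
\end{corollary}

These results stop short of a full list of isomorphism types. When there are ramified pairs, Theorem \ref{criteria} may not decide whether an odd group vanishes; Remark \ref{twogroups} shows that such pairs do contribute. We also do not determine the exponent of $\unil_1(V)$, or give a general criterion for the vanishing of $\unil_2(V)$ when no reflection has order two. Theorem \ref{sequence} reduces these questions to questions about the map $\psi$.

The method is Wall's arithmetic square, applied to a twisted polynomial ring instead of a finite group ring. The corresponding square in $K$-theory is used in \cite{CPT}. The passage to polynomial rings is a twisted form of a theorem of Connolly and Ranicki \cite{CR}, and hyperelementary induction was applied to UNil by Khan \cite{K1}.

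\section{UNil groups and twisted polynomial rings}\label{polynomial}

We will need coefficient rings other than $\Z F$. Let $\cR$ be a ring graded by $D_\infty$, with an involution which inverts degrees. Suppose that it contains units $a,b$ whose degrees are the two generators. Let $R$ be the part in the identity degree. We refer to all these data by the letter $R$. Our examples come from $\cR=\Z V$ by extending scalars, by passing to an invariant order, or by dividing by an invariant ideal. Here {\em invariant} means stable under the involution and under conjugation by $V$.

Put $t=ab$ and
$$
R_\alpha[t]=\bigoplus_{j\ge0}Rt^j,\qquad M=\bigoplus_{j\ge0}M_j,\qquad M_j=Rt^ja .
$$
Each $M_j$ is stable under the involution, and $yM\bar z\subset M$ for $y,z\in R_\alpha[t]$. A {\em form} on a left $R_\alpha[t]$-module takes values in $M$, and satisfies
$$
\theta(yp,zq)=y\,\theta(p,q)\,\bar z .
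$$
Since $M=R_\alpha[t]a$, these are the forms for a Wall antistructure whose antiautomorphism is $y\mapsto a\bar ya^{-1}$.

Throughout, $\e=(-1)^k$ and $\theta^*(p,q)=\overline{\theta(q,p)}$. A {\em quadratic form} is a form modulo those of the shape $\eta-\e\eta^*$. Its {\em symmetrization} is $\lambda=\theta+\e\theta^*$. The group $L_{2k}$ is the Witt group of quadratic forms with nonsingular symmetrization. The same definitions apply to $2$-adic completions, which we write as $R\tate$.

Unless another decoration is shown, it is $\mi$. If $R$ is regular noetherian, then the reduced $K$-groups of $R_\alpha[t]$ vanish, so all decorations give the same $NL_n(R_\alpha[t])$. We will use the Shaneson--Ranicki splitting \cite{R2}. It makes $L_n^{\langle-j\rangle}$ of a ring a natural summand of $L^h_{n+j+1}$ of its group ring over $\Z^{j+1}$. For fixed $n$, the values of $j$ with $n+j+1$ even are cofinal in the colimit which defines $L_n^\mi$.

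We recall Cappell's definition. A {\em unilform} consists of finitely generated free $R$-modules $P_0,P_1$, a perfect pairing $\langle\ ,\ \rangle:P_0\times P_1\to R$, a quadratic form $\theta_0$ on $P_0$ with values in $Ra$, and a quadratic form $\theta_1$ on $P_1$ with values in $Rb$. The adjoints of the two symmetrizations are semilinear maps $\rho_0:P_0\to P_1$ and $\rho_1:P_1\to P_0$, and $\rho_1\rho_0$ is required to be nilpotent. A unilform is trivial if there are free summands $Q_i\subset P_i$, each the annihilator of the other, on which the $\theta_i$ vanish. The resulting Witt group is $\unil^h_{2k}(R;Ra,Rb)$. It maps to $L^h_{2k}(\cR)$ by sending a unilform to
\begin{equation*}
\big(\cR\otimes_R(P_0\oplus P_1),\ \theta_0+\theta_1+\langle\ ,\ \rangle\big).\tag{$*$}
\end{equation*}
Cappell's theorem \cite{C} says that this map is split injective for $\cR=\Z[V\times\Z^m]$. It also says that, after passage to the decoration $\mi$, its image is complementary to $H_n^V(E_{\fin};\bfL)$, and so is identified with $\unil_n(V,w)$. See \cite{L} and \cite{CDK} for this formulation.

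\begin{lemma}\label{nilnil}
\begin{enumerate}
\item There is a natural surjection
$$r:\unil^h_{2k}(R;Ra,Rb)\to NL^h_{2k}(R_\alpha[t]).$$
\item If $1/2\in R$, then $NL_n(R_\alpha[t])=0$ for all $n$.
\item $\unil_n(V,w)\cong NL_n(\Z F_\alpha[t])$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict the form $(*)$ to the $R_\alpha[t]$-module generated by $P_0$ and $aP_1$. Its values lie in $M_0\oplus M_1$ on these generators. It is nonsingular because $\rho_1\rho_0$ is nilpotent. At $t=0$ it has the Lagrangian $aP_1$, and a trivial unilform gives a form with a Lagrangian. This defines $r$.

For surjectivity we use Higman's trick. Let $\theta$ be a nonsingular quadratic form on a free module, with top term $\theta_m$ of degree $m\ge2$ in $t$. Let $\eta(y,z)=\sum y_ia\bar z_i$. We can write $\theta_m(p,q)=\eta(\beta p,\gamma q)$, with $\beta$ homogeneous of degree $m-1$ and $\gamma$ of degree $1$. Add to $\theta$ the hyperbolic form defined by $\eta$, and substitute $y-\beta p$ for $y$ and $z+\gamma p$ for $z$. This cancels $\theta_m$, and the new terms have degree less than $m$. So we may assume that $\theta=\theta_0+\theta_1$ on $R_\alpha[t]\otimes_RP$, where $\theta_j$ takes values in $M_j$ on $P$.

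Let $\lambda_0,\lambda_1$ be the symmetrizations. Then $\lambda_1(p,q)=\lambda_0(\tau p,q)$ for an endomorphism $\tau$ of degree one which is self-adjoint for $\lambda_0$. The form $\theta$ is nonsingular if and only if $1+\tau$ is invertible, that is, if and only if $\tau$ is nilpotent. In the coordinates $(p,p+z)$, the form $\theta\oplus-\theta_0$ becomes
\begin{equation}\label{difference}
\theta_1(p,p')-\lambda_0(z,p')-\theta_0(z,z').
\end{equation}
This is the image under $r$ of a unilform, in which $P_0$ is the $z$-summand and $aP_1$ is the $p$-summand. The classes $[\theta]-[\theta_0]$ generate $NL^h_{2k}$, so (1) holds.

If $1/2\in R$, the binomial series for $(1+\tau)^{1/2}$ is an isometry from $\theta$ to $\theta_0$. Apply this to the rings $R[\Z^m]$ to get (2).

Extension of scalars gives a map $NL^h_{2k}(R_\alpha[t])\to L^h_{2k}(\cR)$, whose composite with $r$ is Cappell's map. For $\cR=\Z[V\times\Z^m]$ the composite is injective. So $r$ is an isomorphism, and extension of scalars identifies $NL^h_{2k}$ with Cappell's summand. The Shaneson--Ranicki splitting gives (3).
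\end{proof}

\section{Proof of Theorem \ref{sequence}}\label{first}

Call $c\in M$ {\em null} if $c+\e\bar c=0$. For null elements $c,c'$, the {\em Arf form} $[c,c']$ is the quadratic form of rank two with matrix
$$
\begin{pmatrix}c&a\\0&c'\end{pmatrix}.
$$
Its symmetrization is hyperbolic. It depends only on the classes of $c$ and $c'$ in
$$
\Theta(M)=\{\text{null elements}\}/\{m-\e\bar m:m\in M\}.
$$
We regard $[c,c']$ as an element of $NL_{2k}$ by subtracting its value at $t=0$.

\begin{lemma}\label{arf}
If $R$ is hereditary and noetherian, then $NL_{2k}(R_\alpha[t])$ is generated by Arf forms. In particular it vanishes if $\Theta(M)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{nilnil}(1), every class comes from a unilform. Choose a maximal pair of direct summands $Q_i\subset P_i$ with
$$
\langle Q_0,Q_1\rangle=0,\qquad\rho_0Q_0\subset Q_1,\qquad\rho_1Q_1\subset Q_0.
$$
The $\rho_i$ induce maps between the mutually dual projective modules $Q_1^\perp/Q_0$ and $Q_0^\perp/Q_1$, with nilpotent composite. If these modules are nonzero, one of the two maps has a nonzero kernel. This kernel is a direct summand, since $R$ is hereditary. Its preimage can replace $Q_0$ or $Q_1$, contrary to maximality. Hence $Q_1=Q_0^\perp$, and $Q_0\oplus aQ_1$ generates a Lagrangian for the symmetrization $\lambda$ of our form.

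After adding a constant hyperbolic form, we may assume that this Lagrangian is free. In a suitable basis $e_i,f_i$, the quadratic form then has the block matrix $\left(\begin{smallmatrix}C&a\\0&C'\end{smallmatrix}\right)$, with $C+\e C^*=0$. Replace $f$ by $f+ye$, where the matrix $y$ is defined by $ya=-C'$. This replaces $C'$ by $yC\bar y^{T}$, whose symmetrization is zero. Now $\lambda(e_i,e_j)=\lambda(f_i,f_j)=0$ for all $i,j$, and the form is an orthogonal sum of Arf forms.
\end{proof}

\begin{lemma}\label{oddS}
$NL_{2k-1}(S_\alpha[t])=0$.
\end{lemma}

\begin{proof}
The ring $S[z,z^{-1}]$, with $\bar z=z^{-1}$, is hereditary and noetherian. The involution exchanges $Mz^j$ and $Mz^{-j}$, so $\Theta(M[z,z^{-1}])=\Theta(M)$. By Lemma \ref{arf}, the map
$$
NL_{2k}(S_\alpha[t])\to NL_{2k}(S[z,z^{-1}]_\alpha[t])
$$
is onto. Its cokernel is $NL_{2k-1}(S_\alpha[t])$, by the Shaneson--Ranicki splitting.
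\end{proof}

We now turn to characteristic zero. Choose $N>0$ such that $t^N$ centralizes $F$, is inverted by $a$, and has $w(t^N)=1$. Put
$$
x=t^{2N}.
$$
Then $x$ is central in $\Z F_\alpha[t]$, which is finite and free over $\Z[x]$. All forms are $\Z[x]$-bilinear, because $\overline{xm}=x\bar m$ for $m\in M$.

We also fix an invariant hereditary order $\fH$ with $\Z_2F\subset\fH\subset\Q_2F$. To find one, repeatedly replace an order by the two-sided idealizer of its radical. This process is canonical, and it stops only at a hereditary order (\cite{BZ}, \cite[\S39]{Re}). Let $J$ be the radical of $\fH$.

The ring $\fH\tate$ is regular noetherian, and is complete along $J$. Hence
$$
K_0(\fH\tate)=K_0((\fH/J)_\alpha[t])=K_0(\fH).
$$
This group maps onto $K_0(\Q_2F\tate)$, and $\Q_2F\tate$ has no negative $K$-groups. So the decorations $h$, $p$ and $\mi$ give the same $NL_n(\Q_2F\tate)$.

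\begin{lemma}\label{complete}
Reduction gives isomorphisms
$$
NL_n(\Z_2F\tate)\cong NL_n(S_\alpha[t]),\qquad NL_n(\fH\tate)\cong NL_n((\fH/J)_\alpha[t]).
$$
\end{lemma}

\begin{proof}
Quadratic $L^p$-groups do not change on dividing by an ideal along which the ring is complete \cite{W}. So it suffices to see that the rings involved have no negative $K$-groups. All are regular except $\Z_2F\tate$. For this ring use the Milnor square of $\Z_2F\tate\subset\fH\tate$ and a common ideal $I=2^s\fH\tate$. The two quotients by $I$ are nilpotent extensions of regular rings, and $K_0(\fH\tate)\to K_0(\fH\tate/I)$ is onto by completeness. The Mayer--Vietoris sequence gives the claim.
\end{proof}

\begin{lemma}\label{oddT}
$L_{2k+1}(\Q_2F\tate)=0$.
\end{lemma}

\begin{proof}
Let $\Sigma=\Q_2[x]-\{0\}$, and let $D$ be either $\Q_2F_\alpha[t]$ or
$$
\Q_2F\tate=\Q_2F_\alpha[t]\otimes_{\Q_2[x]}\Q_2\langle x\rangle.
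$$
By Weierstrass preparation, $\Sigma^{-1}\Q_2\langle x\rangle$ is a field. So in both cases $\Sigma^{-1}D$ is semisimple, by Maschke's theorem, and its odd $L^p$-groups vanish. By the localization sequence \cite[Chapter 3]{R1}, the group $L_{2k+1}(D)$ is a quotient of the Witt group of linking forms on finitely generated $\Sigma$-torsion modules.

These modules decompose according to the irreducible polynomials in $\Q_2[x]$. If the roots of such a polynomial lie outside the closed unit disc, it becomes a unit in $\Q_2\langle x\rangle$. Otherwise its primary torsion modules are the same for both choices of $D$. So the map between the two groups of linking forms is onto, and $L_{2k+1}(\Q_2F\tate)$ is a quotient of $L_{2k+1}(\Q_2F_\alpha[t])$. The latter group is $L_{2k+1}(\Q_2F)=0$, by Lemma \ref{nilnil}(2).
\end{proof}

Call a subgroup $\Lambda\subset M$ which is stable under the involution {\em even} if every $m\in\Lambda$ with $\bar m=\e m$ has the form $m'+\e\bar m'$ with $m'\in\Lambda$.

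\begin{lemma}\label{even}
Take $R=\fH$, and suppose that $M$ and $JM$ are even. Then $NL_{2k}(\Q_2F\tate)=0$. The same holds with any hereditary $\Z_2$-order in a semisimple algebra as coefficient ring in place of $\fH$, and with that algebra in place of $\Q_2F$.
\end{lemma}

\begin{proof}
We show that the map $NL_{2k}(\fH\tate)\to NL_{2k}(\Q_2F\tate)$ is both onto and zero.

Over $\Q_2F\tate$ a quadratic form is determined by its symmetrization. Nonsingularity is an open condition, and nonsingular forms which are sufficiently close are isometric, by the binomial series. So we may start from a form with polynomial entries. By Higman's trick we may assume that it is linear, say $\lambda_0+\lambda_1$ on $\Q_2F\tate\otimes P$. Define $\tau$ as in Lemma \ref{nilnil}, and write $\tau p=t\otimes n(p)$, where $n:P\to P$ is semilinear. Since $1+\tau$ is invertible over the Tate algebra, $n^j\to0$. Self-adjointness reads
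$$
t\,\lambda_0(np,q)=\lambda_0(p,nq)\,\bar t .
$$
So $\lambda_0(np,q)$ is integral, that is, lies in $\fH a$, if and only if $\lambda_0(p,nq)$ is.

Because $n^j\to0$, there are $n$-stable $\fH$-lattices in $P$ on which $\lambda_0$ is integral. Let $L$ be a maximal one. Its dual $L^\#\supset L$ is $n$-stable, and $n$ is nilpotent on $L^\#/L$. Let $s\ge1$ be least with $n^sL^\#\subset L$. If $s\ge2$, then $2s-2\ge s$, so $\lambda_0$ is integral on $L+n^{s-1}L^\#$. This contradicts maximality. Hence $nL^\#\subset L$.

Now consider the symmetrization of \eqref{difference}, with $p\in L^\#$ and $z\in L$. It is integral, since $nL^\#\subset L$. The modules $L$ and $L^\#$ are projective and dual to each other. In terms of this duality the adjoint of the form is
$$
(p,z)\mapsto(\tau p-z,\,-p-z).
$$
It is invertible over $\fH\tate$, since $1+\tau$ is invertible on $\fH\tate\otimes L^\#$. As $M$ is even, the form has a quadratic refinement. This proves surjectivity.

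By Lemmas \ref{complete} and \ref{arf}, the group $NL_{2k}(\fH\tate)$ is generated by lifts of Arf forms over $(\fH/J)_\alpha[t]$. Suppose $c\in M$ is null modulo $JM$. Since $JM$ is even, $c+\e\bar c=m+\e\bar m$ for some $m\in JM$, and $c-m$ is null. So the lifts can be chosen to be Arf forms. These become hyperbolic when $2$ is inverted.

The argument, and the remarks on decorations above, used only that $\fH$ is a hereditary order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sequence}]
Put $A=\Z F_\alpha[t]$. Its $2$-adic completion is $\Z_2F\tate$. The arithmetic square \cite[\S6.3]{R1} gives an exact sequence
\begin{multline*}
\cdots\to NL_n(A)\to NL_n(A[1/2])\oplus NL_n(\Z_2F\tate)\\
\to NL_n(\Q_2F\tate)\to NL_{n-1}(A)\to\cdots .
\end{multline*}
(With decoration $\mi$ there are no correction terms.) By Lemma \ref{nilnil}, $NL_n(A)=\unil_n(V,w)$ and $NL_n(A[1/2])=0$. By Lemma \ref{complete}, $NL_n(\Z_2F\tate)=NL_n(S_\alpha[t])$. By Lemmas \ref{oddS} and \ref{oddT}, the sequence breaks into the four-term sequences of the theorem.

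The source of $\psi$ is generated by Arf forms, by Lemma \ref{arf}. It is killed by $2$ because $\theta=-\theta$ in characteristic two.

For the target, let $\omega$ be a primitive cube root of unity, with $\bar\omega=\omega^{-1}$. The order $\fH\otimes\Z_2[\omega]$ is hereditary. It satisfies the hypothesis of Lemma \ref{even}, because $\omega+\bar\omega=-1$. Extension of scalars to $\Q_2(\omega)$, followed by the trace, is multiplication by a form similar to $\langle1,3\rangle$. So $\langle1,3\rangle$ kills the $W(\Q_2)$-module $NL_{2k}(\Q_2F\tate)$. Finally $\langle1,1,1,1\rangle$ is a multiple of $\langle1,3\rangle$ in $W(\Q_2)$, since the quaternion algebra $(-1,-1)$ is split by $\Q_2(\omega)$.
\end{proof}

\section{Proof of Theorem \ref{criteria}}

We first interpret the indicator. Extend the involution $\C$-linearly to $\C[Fg]$. It carries the $\chi$-component to the $\chi^*$-component. If $\chi=\chi^*$ and $U$ affords $\chi$, this component is $U\otimes U$ for the two actions $m\mapsto ym$ and $m\mapsto m\bar y$. By Schur's lemma the involution is then plus or minus the flip. Computing its trace in the basis $Fg$ shows that the sign is $\nu_g(\chi)$. Thus $\e$-hermitian forms on this component correspond to symmetric bilinear forms if $\nu_g(\chi)=\e$, and to alternating forms if $\nu_g(\chi)=-\e$. The trace on all of $\C[Fg]$ gives
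\begin{equation*}
\sum_\chi\chi(1)\nu_g(\chi)=\sum_{h\in Fg,\ h^2=1}w(h).\tag{$**$}
\end{equation*}

\begin{proof}[Proof of Theorem \ref{criteria}(1)]
Take $a=g$. We will find a field over which the image of $\psi$ dies and infinitely many other classes survive.

Let $\cO$ be a complete discrete valuation ring containing $\Z_2\langle x\rangle$, with uniformizer $2$, whose residue field $\kappa$ is a separable closure of $\F_2(x)$. Let $E_0=\cO[1/2]$, and put $A=\Z F_\alpha[t]$ as before.

The semisimple quotient of $A\otimes_{\Z[x]}\cO$ is a product of matrix algebras over purely inseparable extensions of $\kappa$. The antistructure either exchanges two factors, or preserves a factor and is trivial on its center. Nonsingular quadratic forms over a separably closed field of characteristic two are hyperbolic. So $L^p_{2k}(A\otimes\cO)=0$ by \cite{W}. It follows that the map
$$
NL_{2k}(\Q_2F\tate)\to L_{2k}(A\otimes E_0)
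$$
kills the image of $\psi$. By Theorem \ref{sequence}, it suffices to show that this map has infinite image.

We have $A\otimes E_0=\bigoplus_{0\le i<2N}E_0[F]t^i$. Restrict modules to $E_0[F]$, and compose forms with the projection onto $E_0[F]a$. This defines a transfer
$$
L_{2k}(A\otimes E_0)\to L_{2k}(E_0[F]).
$$
Apply it to a form induced from a form $\phi$ on an $E_0[F]$-module $P$. The summand $t^iP$ pairs only with $t^jP$, where $i+j\equiv0\pmod{2N}$. For $i=0$ we get $\phi$, for $i=N$ we get $x\phi$, and the other summands give a hyperbolic form. So the transfer of the induced form is $\langle1,x\rangle\otimes\phi$.

Let $D$ be the simple factor of $\Q_2F$ belonging to $\chi$. Let $K$ be its center, $\pi$ a uniformizer of $K$, and $K'$ a finite unramified extension which splits $D$. Choose an integer $u$ of $K'$ whose trace to $K$ is a unit. Since $\nu_a(\chi)=\e$, Morita theory identifies $\e$-hermitian forms over $D\otimes_KK'\langle x\rangle$ with symmetric forms over $K'\langle x\rangle$. For $m\ge1$, let $\phi_m$ be the transfer to $D\langle x\rangle$ of
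$$
\langle1+\pi ux^m\rangle-\langle1\rangle,
$$
and let $\xi_m\in NL_{2k}(\Q_2F\tate)$ be the class induced from $\phi_m$.

Let $E$ be a field factor of $K\otimes_{\Q_2} E_0$. It has uniformizer $\pi$ and residue field $\kappa$, and it contains $K'$. Over $E$, the class $\phi_m$ corresponds to a symmetric form of even rank with signed discriminant
$$
f_m=N_{K'/K}(1+\pi ux^m)\equiv1+\pi\Tr(u)x^m\pmod{\pi^2}.
$$
So the transfer takes $\xi_m$ to a class in $I^2(E)$ whose Clifford invariant is the quaternion algebra $(-x,f_m)$.

Since $x$ is not a square in $\kappa$, a norm $y^2+xz^2$ which is congruent to $1$ modulo $\pi$ must have $y\equiv1$ and $z\equiv0$. It is then congruent to $1$ modulo $\pi^2$. For $m\neq m'$ the element $f_mf_{m'}$ is congruent to $1$ modulo $\pi$ but not modulo $\pi^2$. So it is not a norm from $E(\sqrt{-x})$, and the classes $(-x,f_m)$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}(2)]
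We check the hypothesis of Lemma \ref{even}. Let $\Lambda$ be $\fH g$ or $Jg$, where $g$ is a reflection. Evenness can be tested after a finite unramified extension of scalars. Choose one which contains the roots of unity of odd order dividing $|F|$ and splits the division algebras in $\Q_2F$. Then $\fH$ becomes a product of hereditary orders in matrix algebras over fields. The factors correspond to the orbits of characters under the Galois automorphisms fixing all roots of unity of odd order. The lattice $\Lambda$ decomposes accordingly.

Two components exchanged by the involution form an even lattice. If a component is preserved, then $\chi^*=\chi$ for its characters, since no pair is ramified. Hence $\nu_g(\chi)=-\e$. A hereditary order in a matrix algebra contains a full set of diagonal idempotents $e_i$ \cite[\S39]{Re}. So our component is the direct sum of the lattices $e_i\Lambda\bar e_j$. The involution exchanges the terms $(i,j)$ and $(j,i)$, and acts on the diagonal terms by $-\e$. An element with $\bar m=\e m$ therefore has zero diagonal. It equals $m'+\e\bar m'$, where $m'$ is its upper triangular part.

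Thus $M$ and $JM$ are even, and $NL_{2k}(\Q_2F\tate)=0$. By Theorem \ref{sequence}, the odd group vanishes and the even group is $NL_{2k}(S_\alpha[t])$. This is a countable $\F_2$-vector space. The trivial module splits off the factor $\F_2[t]$ from $S_\alpha[t]$, and the Arf invariant is an isomorphism
\begin{equation*}
NL_{2k}(\F_2[t])\cong t\F_2[t]/\{f^2+f\}\tag{$\dagger$}
\end{equation*}
(see \cite{CD}, \cite{CR}). This group is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}(3)]
Take $a=g$. The elements $a$ and $x^ma$ are null, so we have Arf forms $[a,x^ma]$ over $\Z F_\alpha[t]$. Their images in $(\dagger)$ are the classes of $t^{2Nm}$, which are distinct for odd $m$. So $\unil_{2k}(V,w)$ is infinite. By Theorem \ref{sequence} it is a countable $\F_2$-vector space.
\end{proof}

\section{Proof of Theorem \ref{oriented}}

In this section $w=1$.

\begin{proof}[Proof of Theorem \ref{oriented}(1)]
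Let $Q=V/\langle x\rangle$, a finite group which contains $F$. For $H\subset Q$, let $V_H\subset V$ be the preimage of $H$. The assembly map is compatible with induction, restriction, and the action of Dress's ring of equivariant forms (see \cite{BL}). The group $\unil_0(V)$ is killed by $2$. By Dress induction \cite{Dr}, it therefore injects into the sum of the Nil terms of the groups $V_H$ with $H$ $2$-hyperelementary. If $V_H$ has type I, its Nil term vanishes. If it has type II, its maximal finite normal subgroup is $F\cap H$. So we may assume that
$$
F=C\rtimes P,
$$
where $C$ is cyclic of odd order and $P$ is a $2$-group.

For $d$ dividing $|C|$, let $C_d$ be the quotient of $C$ of order $d$. Put $\cO_d=\Z_2\otimes\Z[\zeta_d]$ and identify $C_d$ with $\langle\zeta_d\rangle$, so that $\Z_2C=\prod_d\cO_d$. Let $F_d$ be the kernel of the action of $F$ on $C_d$. The projection $C\to C_d$ extends uniquely to a homomorphism $\lambda_d:F_d\to C_d$, which kills $P\cap F_d$. By uniqueness it is $V$-equivariant. Define
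$$
R=\prod_dR_d,\qquad R_d=\cO_d\otimes_{\Z_2F_d}\Z_2F .
$$
This is the quotient of $\Z_2F$ by an invariant ideal. On the factor indexed by $d$, the ideal is generated by the augmentation ideal of a normal $2$-subgroup of $C_d\rtimes P$. So it lies in the radical.

The ring $R_d$ is a crossed product of the \'etale $\Z_2$-algebra $\cO_d$ with the group $F/F_d\subset(\Z/d)^\times$, acting by Galois automorphisms. So it is an Azumaya algebra over an \'etale $\Z_2$-algebra. Hence $R$ is hereditary, and $R/2R=S$.

We claim that $\Theta(M)=0$ for the coefficient ring $R$ and $\e=1$. Here $\Theta$ is Tate cohomology $\widehat H^1(C_2;-)$. For a reflection $g$, the module $R_dg$ is the sum of the modules $\cO_dh$, where $h$ runs over representatives of the cosets of $F_d$ in $Fg$. The involution sends $\cO_dh$ to $\cO_dh^{-1}$, so only the cosets with $h^2\in F_d$ contribute. For such a coset we may replace $h$ by an odd power, and so assume that its order is a power of two. Then $\lambda_d(h^2)=1$. The involution on $\cO_dh$ is therefore
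$$
yh\mapsto\sigma(y)h,\qquad \sigma(y)=h^{-1}\bar yh .
$$
If $\sigma=1$, then $\widehat H^1=0$ because $\cO_d$ is torsion-free. If not, $\sigma$ is a nontrivial Galois automorphism of the \'etale algebra $\cO_d$, and $\cO_d$ is a projective $\Z_2[\langle\sigma\rangle]$-module. This proves the claim.

By Lemma \ref{arf}, $NL_0(R_\alpha[t])=0$. The injection $\unil_0(V)\to NL_0(S_\alpha[t])$ of Theorem \ref{sequence} factors through this group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oriented}(2)]
We show that $\unil_3(V)\to\unil_3(D_\infty)$ is split surjective. Put $W=NL_0(\Q_2\tate)$. For $D_\infty$, Theorem \ref{sequence} gives $\unil_3(D_\infty)=W/\Psi$, where $\Psi$ is the image of $NL_0(\F_2[t])$.

The lift of a form with Arf invariant $q$ has signed discriminant $1-4\tilde q$, where $\tilde q\in\Z_2\tate$ reduces to $q$. If this element is a square in $\Q_2\tate$, then it equals $(1+2y)^2$ with $y\in\Z_2\tate$, and $q\equiv y^2+y\pmod 2$. The discriminant vanishes on $2W$. So by $(\dagger)$, the $\F_2$-vector space $\Psi$ injects into $W/2W$. It is therefore a direct summand of $W$, and $W\to\unil_3(D_\infty)$ has a section.

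The trivial character splits off $\Q_2\tate$ as a factor of $\Q_2F\tate$. By naturality of the sequence, the composite
$$
\unil_3(D_\infty)\to W\to NL_0(\Q_2F\tate)\to\unil_3(V)
$$
is the section we want. Thus $\unil_3(V)$ is a countable group, killed by $4$, with the direct summand $(\Z/2)^\infty\oplus(\Z/4)^\infty$ found in \cite{CD} and \cite{BR}. Being bounded, it is a direct sum of cyclic groups, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oriented}(3)]
If $\varphi$ does not split, then for $g=a$ or $g=b$ the coset $Fg$ has no element of order two. The right side of $(**)$ is then zero. The trivial character has indicator $1$, so some character has indicator $-1$. Apply Theorem \ref{criteria}(1) with $k=1$. The second assertion is Theorem \ref{criteria}(3) with $k=1$.
\end{proof}

\begin{remark}\label{twogroups}
Let $F$ be a finite $2$-group and $V=F\times D_\infty$. Then $\unil_1(V)=0$ if and only if every irreducible complex representation of $F$ is realizable over $\R$.

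In view of Theorem \ref{criteria}, we need only show that a non-real character forces $\unil_1(V)\neq0$. Here $S=\F_2$, and for $k=1$ all Arf forms over $\F_2[t]$ lift to Arf forms over $\Z[t]$. So $\psi=0$, and $\unil_1(V)=NL_2(\Q_2F\tate)$. A non-real character contributes the Witt group of hermitian forms over $K\tate$, where $K$ is a ramified quadratic extension of its fixed field $K_0$, and $K_0$ has residue field $\F_2$. Some unit $1+y$ of $K_0$, with $|y|<1$, is not a norm from $K$. The class $\langle1+yt\rangle-\langle1\rangle$ is nonzero, as one sees by setting $t=1$.
\end{remark}

\section{Consequences for Hyperbolic Groups}\label{consequences}

\begin{proof}[Proof of Corollary \ref{hyperbolic}]
L\"uck and Rosenthal \cite[Theorem 1.4]{LR} deduce from the Farrell--Jones conjecture for $\Gamma$ that
$$
L_n^\mi(\Z\Gamma)\cong H_n^\Gamma(E_{\fin};\bfL)\oplus\bigoplus_VH_n^V(E_{\all},E_{\fin};\bfL).
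$$
Here $V$ runs over the conjugacy classes of maximal infinite virtually cyclic subgroups. Their hypothesis on negative $K$-groups holds by \cite{FJ}. The first summand is finitely generated, because $E_{\fin}\Gamma$ has a cocompact model and the $L$-groups of finite groups are finitely generated. The groups $V$ of type I contribute nothing. A subgroup of type II lies in a maximal virtually cyclic subgroup, which again has type II. Now apply Theorem \ref{oriented}(1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{manifolds}]
Let $V$ be a maximal virtually cyclic subgroup of type II in $\Gamma=\pi_1X$, and put $A=\Z F_\alpha[t]$. The groups $NK_i(\Z F,\alpha)$ vanish for $i<0$ by \cite{FJ}. By the Rothenberg sequences, $NL_3^p(A)=\unil_3(V)$, and the cokernel of $NL_3^h(A)\to NL_3^p(A)$ is killed by $2$. So the image of $L_3^h(\Z\Gamma)$ in $L_3^\mi(\Z\Gamma)$ contains $2\unil_3(V)$. This is an infinite torsion group, by Theorem \ref{oriented}(2). Hence $L^h_{4j+3}(\Z\Gamma)$ is not finitely generated. The group of normal invariants of $X\times I$ relative to the boundary is finitely generated. By the surgery exact sequence, the orbit of the identity of $X$ under $L^h_{4j+3}(\Z\Gamma)$ is infinite.
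\end{proof}

\end{document}
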